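\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\ext}{\mathcal{E}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Exceptional points and unidirectional reflection in\\
parity--time-symmetric metamaterials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balanced gain and loss can make the two subwavelength modes of a pair of
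high-contrast resonators coalesce at leading order. They can also make a
periodic screen of such pairs reflect waves from one side only. Both facts
were established by Ammari, Davies, Hiltunen, Lee and Yu using layer
potentials. We derive them from a single lemma, whose proof needs only the
Poincar\'e inequality, the Lax--Milgram theorem and a Neumann series. We
begin with two resonators, for which we obtain the asymptotic exceptional
point, together with an error bound that remains valid at this point. We then
turn to the screen, whose scattering matrix we compute by evaluating one
quadratic form at one static field. The in-plane symmetry which was
previously imposed on the resonators is not needed.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC2000):} 35J05, 35C20, 35P20.

\section{Introduction}

At an exceptional point of a non-Hermitian system, two eigenvalues merge and
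so do their eigenvectors. Such points arise naturally under parity--time
($\PT$) symmetry, where gain in one part of a structure is mirrored by loss in
another. The same symmetry allows a structure to be reflectionless from one
side and reflecting from the other \cite{yuan}. For high-contrast
subwavelength resonators, these effects were analysed by Ammari, Davies,
Hiltunen, Lee and Yu \cite{source}. They showed that a $\PT$-symmetric dimer
has an asymptotic exceptional point \cite[Theorems 2.3 and 2.4]{source}, and
they found the scattering matrix of a periodic screen of dimers
\cite[Theorem 3.18]{source}. The purpose of this work is to give a simpler,
self-contained proof of both results. The band structure and homogenization
results of \cite{source} are separate, and are not treated here.

The arguments in \cite{source}, and in the review \cite{review}, are based on
boundary integral equations. They are particularly long for the screen, since
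the quasiperiodic Green's function has a pole at zero frequency and the
inverse of the single layer potential has to be expanded to two orders. A
variational approach to subwavelength resonance was introduced by Feppon and
Ammari \cite{feppon} and extended to several resonators by Ammari and Kosche
\cite{kosche}. The work closest to ours is that of Ammari and Gao \cite{gao},
who study screens with real material parameters by splitting the field in each
resonator into its mean and a mean-zero part. We use this splitting too. These
variational treatments remove the exterior field by means of the
Dirichlet-to-Neumann map of the resonators, and they return to the inverse
single layer potential in order to expand this map. In one dimension,
propagation matrices can be used instead \cite{fabry}.

We will not solve or expand any exterior problem at non-zero frequency on the
boundary of the resonators. The radiation condition is imposed on a sphere, or
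on two planes, where it is diagonal and explicit. Rescaling the mean-zero part
of the field by the contrast then makes the problem coercive, apart from two
unknowns, whatever the phases of the material parameters. This gives an exact
$2\times2$ system (Lemma~\ref{lem:reduction}) whose coefficients, including
the radiative correction, are read off from two harmonic functions. For the
dimer, Rouch\'e's theorem yields the resonant frequencies
(Theorem~\ref{thm:res}) and the exceptional point (Theorem~\ref{thm:ep}). We
also find that the remainder $O(\delta)$ stated in \cite[Theorem 2.3]{source}
must be replaced by $O(\delta^{3/4})$ at the exceptional point itself
(Remark~\ref{rmk:sharp}).

For the screen, the radiative correction matters only through its quadratic
form at the resonant mode. The terms caused by oblique incidence are
antisymmetric at first order, so they drop out without being computed. This
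gives the scattering matrix (Theorem~\ref{thm:screen}), and shows that the
in-plane symmetry assumed in \cite{source} is superfluous.

Several of the ingredients are classical. Exact conditions on an artificial
boundary are standard for obstacles \cite{keller,nedelec} and for gratings
\cite{bonnet}. Separating harmonic extensions from functions which vanish in
the inclusions is familiar in high-contrast problems \cite{lipton}, and the
elimination that we perform is a Lyapunov--Schmidt reduction. The rank-one
form in which we obtain the scattering matrix is the one predicted by
coupled-mode theory \cite{fan}.

\section{Exceptional points of a dimer}\label{sec:dimer}

Let $D_1,D_2\subset\R^3$ be bounded, connected Lipschitz domains with disjoint
closures, and put $D=D_1\cup D_2$. The wave speed is $v>0$ outside $D$ and
$v_i\in\mathbb{C}$ in $D_i$, and we write $k=\omega/v$ and $k_i=\omega/v_i$.
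With complex contrasts $\delta_i$, the field satisfies
\begin{equation}\label{eq:pde}
\begin{cases}
\Delta u+k^2u=0 & \text{in }\R^3\setminus\overline D,\\
\Delta u+k_i^2u=0 & \text{in }D_i,\\
u|_+=u|_-,\quad \delta_i\,\p_\nu u|_+=\p_\nu u|_- & \text{on }\p D_i,
\end{cases}
\end{equation}
where $+$ and $-$ indicate exterior and interior traces. With $\Par x=-x$, the
assumption of $\PT$ symmetry reads
\[
D_2=\Par D_1,\qquad \kappa_1:=v_1^2\delta_1=a+\iu b,\qquad
\kappa_2:=v_2^2\delta_2=a-\iu b,\qquad a>0,\quad b\ge0 .
\]
The small parameter is $\delta=|\delta_1|$. The speeds have order one, meaning
that $|v_i|$ is bounded above and below, so that
$|\delta_i|\asymp|\kappa_i|\asymp\delta$. Here, $X\lesssim Y$ means $X=O(Y)$,
and $X\asymp Y$ means $X\lesssim Y\lesssim X$. Throughout,
\[
V=\operatorname{diag}(\kappa_1,\kappa_2),\qquad \lambda=\omega^2|D_1| .
\]

A number $\omega$ with $\Re\omega>0$ is a \emph{resonant frequency} if
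\eqref{eq:pde} has a non-zero outgoing solution. By \emph{outgoing} we mean
that, outside a ball, $u$ is a series in the functions
$h_\ell(k|x|)Y_{\ell m}(x/|x|)$, where $h_\ell$ are the spherical Hankel
functions of the first kind and $Y_{\ell m}$ are real orthonormal spherical
harmonics. This is the Sommerfeld condition for $\omega>0$, and is its
analytic continuation otherwise.

\subsection{Variational theory on bounded domains}

This subsection serves both the dimer and the screen. Let
$B\supset\overline D$ be an open ball or box. Let $H$ be $H^1(B)$ in the first
case, and its subspace of laterally periodic functions in the second, with
norm $\|\cdot\|$. All forms below are bounded and \emph{bilinear}, with no
complex conjugation. Both problems will be written as follows: given $g\in H'$,
find $u\in H$ such that
\begin{equation}\label{eq:weak}
\sum_{i=1}^2\frac1{\delta_i}\int_{D_i}\big(\nabla u\cdot\nabla f-k_i^2uf\big)
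+E(u,f)+R_\omega(u,f)=g(f)\qquad\text{for all }f\in H.
\end{equation}
The form $E$ is independent of $\omega$ and $\delta_i$, symmetric, and real on
real functions, and
\begin{equation}\label{eq:hyp}
E(f,\overline f)\ge\int_{B\setminus D}|\nabla f|^2,\qquad
\|R_\omega\|\lesssim|\omega| .
\end{equation}

By the Poincar\'e inequality, $E$ is coercive on
$H_0=\{n\in H: n=0\text{ in }D\}$. Any $z\in H^1(D)$ can be extended to a
function with compact support in $B$, and then corrected by an element of
$H_0$ using the Lax--Milgram theorem. Hence there is a unique bounded
extension operator $\ext:H^1(D)\to H$ with
\begin{equation}\label{eq:orth}
E(\ext z,n)=0\qquad\text{for all }n\in H_0 .
\end{equation}
With $\chi_{D_j}$ the characteristic function of $D_j$, we define the real
functions $W_j$ and the \emph{capacitance matrix} $C$ by
\[
W_j=\ext\chi_{D_j},\qquad C_{ij}=E(W_i,W_j).
\]
For $q\in\mathbb{C}^2$, we write $W_q=q_1W_1+q_2W_2$.

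\begin{lemma}\label{lem:reduction}
Let $\delta$ and $|\omega|$ be small. There are a matrix $M=M(\omega)$,
independent of $g$, and a vector $y$, linear in $g$, with
\begin{align}
M_{ij}&=(C-\lambda V^{-1})_{ij}+R_\omega(W_j,W_i)+O(\delta+|\omega|^2),
\label{eq:M}\\
y_i&=g(W_i)+O\big((\delta+|\omega|)\|g\|\big),\label{eq:y}
\end{align}
such that taking the means $q_i$ of $u$ over $D_i$ is a bijection from the
solutions of \eqref{eq:weak} to the solutions of $Mq=y$. Corresponding
solutions satisfy
\begin{equation}\label{eq:approx}
\|u-W_q\|\lesssim(\delta+|\omega|)|q|+\|g\| .
\end{equation}
If $R_\omega$ is holomorphic in $\omega$, then so is $M$.
\end{lemma}

\begin{proof}
Let $Z$ consist of the functions in $H^1(D)$ with mean zero on each $D_i$. For
$z\in Z$, let $z_\delta$ be the function equal to $\delta_iz$ in $D_i$. Every
$u\in H$ can be written in exactly one way as
\[
u=W_q+n+\ext z_\delta,\qquad q\in\mathbb{C}^2,\quad n\in H_0,\quad z\in Z .
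\]
It suffices to test \eqref{eq:weak} with $f=n'+\ext z'$, where
$(n',z')\in H_0\times Z$, and with $f=W_1,W_2$.

For the first kind of test function, \eqref{eq:orth} and $\int_{D_i}z'=0$ turn
\eqref{eq:weak} into
\begin{multline}\label{eq:complement}
\int_D\nabla z\cdot\nabla z'+E(n,n')
+\Big[E(\ext z_\delta,\ext z')+R_\omega(n+\ext z_\delta,f)
-\sum_ik_i^2\int_{D_i}zz'\Big]\\
=g(f)-E(W_q,\ext z')-R_\omega(W_q,f).
\end{multline}
The first two terms are coercive on $H_0\times Z$, by the Poincar\'e
inequality, and the bracket has norm $O(\delta+|\omega|)$. A Neumann series
therefore gives a unique solution $(n,z)$ for every $(q,g)$. It is linear in
$(q,g)$, holomorphic in $\omega$ if $R_\omega$ is, and of size
$O(|q|+\|g\|)$. Taking $z'=0$ leaves $E(n,n')=g(n')-R_\omega(u,n')$, whence
$\|n\|\lesssim|\omega||q|+\|g\|$. This proves \eqref{eq:approx}.

For $f=W_i$, which is constant in each resonator, \eqref{eq:weak} becomes
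\[
\big((C-\lambda V^{-1})q\big)_i+R_\omega(W_q,W_i)
+\big[E(\ext z_\delta,W_i)+R_\omega(u-W_q,W_i)\big]=g(W_i).
\]
The bracket is linear in $(q,g)$, and is
$O\big((\delta+|\omega|^2)|q|+(\delta+|\omega|)\|g\|\big)$ by
\eqref{eq:approx}. We include its $q$-part in $M$ and its $g$-part in $y$.
\end{proof}

\subsection{Capacitance matrix of the dimer}

For the dimer, we take $B=\{|x|<\rho\}$ and expand traces as
$u(\rho\,\cdot)=\sum u_{\ell m}Y_{\ell m}$. By the trace theorem,
$\sum(\ell+1)|u_{\ell m}|^2\lesssim\|u\|^2$. We put
$\mu_\ell(t)=-th_\ell'(t)/h_\ell(t)$ and
\begin{align*}
E(u,f)&=\int_{B\setminus D}\nabla u\cdot\nabla f
+\rho\sum_{\ell,m}(\ell+1)u_{\ell m}f_{\ell m},\\
R_\omega(u,f)&=-k^2\int_{B\setminus D}uf
+\rho\sum_{\ell,m}\big(\mu_\ell(k\rho)-\ell-1\big)u_{\ell m}f_{\ell m}.
\end{align*}

\begin{lemma}\label{lem:ball}
For small complex $\omega\ne0$, the outgoing solutions of \eqref{eq:pde}
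correspond, by restriction to $B$, to the solutions of \eqref{eq:weak} with
$g=0$. The form $R_\omega$ is holomorphic in $\omega$, and \eqref{eq:hyp}
holds.
\end{lemma}

\begin{proof}
The recurrences $h_\ell'=h_{\ell-1}-(\ell+1)h_\ell/t$ and
$h_{\ell-1}'=(\ell-1)h_{\ell-1}/t-h_\ell$, together with
$h_0=-\iu e^{\iu t}/t$, give $th_\ell/h_{\ell-1}=\ell-1+\mu_{\ell-1}$ and
\[
\mu_0=1-\iu t,\qquad \mu_\ell=\ell+1-\frac{t^2}{\ell-1+\mu_{\ell-1}} .
\]
Let $0<|t|\le1/2$. By induction, the denominator has modulus at least $1/2$,
so that $h_\ell(t)\neq0$ and $|\mu_\ell-\ell-1|\le2|t|^2\le1/2$ for all
$\ell\ge1$. This proves the claims about $R_\omega$, while those about $E$ are
clear. The outgoing condition says that
$\p_ru=-\rho^{-1}\sum\mu_\ell(k\rho)u_{\ell m}Y_{\ell m}$ on $\p B$. With this
boundary condition, Green's formula in $D_i$ and in $B\setminus\overline D$
shows that \eqref{eq:weak} is the weak form of \eqref{eq:pde}.
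\end{proof}

The sum in $E$ is the Dirichlet form of the decaying harmonic continuations of
$u$ and $f$ outside $B$. So $W_j$, continued in this way, is the usual
capacitary potential, and $C_{ij}=\int_{\R^3}\nabla W_i\cdot\nabla W_j$ is the
usual capacitance matrix. We include a proof of its well-known sign
properties.

\begin{lemma}\label{lem:signs}
We have $C_{11}=C_{22}$ and $-C_{11}<C_{12}=C_{21}<0$.
\end{lemma}

\begin{proof}
The equalities follow from $W_2=W_1\circ\Par$ and the symmetry of $E$. Among
the functions which equal $1$ in $D$ and decay at infinity, $W_1+W_2$ is the
unique minimizer of the Dirichlet energy, and its energy is
$2(C_{11}+C_{12})>0$. The competitor $|W_1-W_2|$ has energy
$2(C_{11}-C_{12})$. Hence $C_{12}<0$ unless these two functions coincide,
which would force $W_1W_2=0$. But the unbounded component of
$\R^3\setminus\overline D$ is invariant under $\Par$, so it borders both
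resonators. In this component, $W_1$ and $W_2$ are non-zero analytic
functions, and so is their product.
\end{proof}

The \emph{weighted capacitance matrix} $C^v=VC$ has trace $2aC_{11}>0$ and
determinant $(a^2+b^2)(C_{11}^2-C_{12}^2)>0$. Its eigenvalues are therefore
\begin{equation}\label{eq:eigen}
\lambda_i=aC_{11}+(-1)^i\sqrt{(C_{11}^2-C_{12}^2)(b_0^2-b^2)},\qquad
b_0:=\frac{a|C_{12}|}{\sqrt{C_{11}^2-C_{12}^2}}>0,
\end{equation}
and they satisfy $\Re\lambda_i>0$ and $|\lambda_i|\asymp\delta$. Since
$C_{12}\ne0$, the first row of $C^v$ shows that the eigenspace of $\lambda_i$
is the line spanned by $\bv_i=(-C_{12},\,C_{11}-\lambda_i/\kappa_1)^\top$. We
set
\[
\omega_i^{(0)}=\sqrt{\frac{\lambda_i}{|D_1|}},\qquad
u_i^{(0)}=W_{\bv_i},\qquad
\eta=\frac{\delta^{3/2}}{|\omega_1^{(0)}-\omega_2^{(0)}|+\delta^{3/4}},
\]
using the principal square root. Then
$\Re\omega_i^{(0)}\asymp|\omega_i^{(0)}|\asymp\delta^{1/2}$ and
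$\delta\lesssim\eta\le\delta^{3/4}$. (In \cite{source}, $u_i^{(0)}$ is formed
from single layer potentials which equal $W_j+O(\omega)$ in $B$. This makes no
difference to the next two theorems.)

\begin{thm}\label{thm:res}
There is $\omega_0>0$ such that, for small $\delta$, the dimer has exactly two
resonant frequencies $\omega_1,\omega_2$ of modulus less than $\omega_0$,
counted as zeros of $\det M$. These frequencies and their suitably normalized
modes satisfy
\[
\omega_i=\omega_i^{(0)}+O(\eta),\qquad
\|u_i-u_i^{(0)}\|=O(\delta^{-1/2}\eta).
\]
In particular, the errors are $O(\delta)$ and $O(\delta^{1/2})$ if
$|b-b_0|\gtrsim\delta$, and they are $O(\delta^{3/4})$ and $O(\delta^{1/4})$
uniformly in $b$.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:reduction} and \ref{lem:ball}, the small resonant
frequencies are the zeros of $\det M$, where $M$ is holomorphic and
$M=C-\lambda V^{-1}+O(\delta+|\omega|)$. The matrix $|\kappa_1|V^{-1}$ is
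unitary, so there are no zeros with $|\lambda|\ge K\delta$ if the constant $K$
is large. In the half-disc $\{\Re\omega>0,\ |\lambda|<K\delta\}$ we have
$VM=C^v-\lambda I+O(\delta^{3/2})$ and
$|\omega+\omega_i^{(0)}|\gtrsim\delta^{1/2}$. Hence
\begin{equation}\label{eq:rouche}
\frac{\det(VM)}{|D_1|^2(\omega+\omega_1^{(0)})(\omega+\omega_2^{(0)})}
=(\omega-\omega_1^{(0)})(\omega-\omega_2^{(0)})+O(\delta^{3/2}).
\end{equation}
Let $d=|\omega_1^{(0)}-\omega_2^{(0)}|$ and $K'\ge1$. Outside the two open
discs of radius $K'\eta$ centred at $\omega_1^{(0)}$ and $\omega_2^{(0)}$, the
product on the right has modulus at least
$K'\eta\max(\eta,d/2)\ge K'\delta^{3/2}/4$. For a large fixed $K'$, this
exceeds the remainder. The discs lie in the half-disc when $\delta$ is small.
By Rouch\'e's theorem there is one zero in each disc if they are disjoint,
there are two in their union otherwise, and there are no others.

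Let $q$ be a unit vector with $M(\omega_i)q=0$. Then
$(C^v-\lambda_iI)q=O(\delta^{1/2}\eta)$. Dividing the first row by
$\kappa_1C_{12}$ shows that $q$ is within $O(\delta^{-1/2}\eta)$ of a multiple
of $\bv_i$, and \eqref{eq:approx} gives the estimate for $u_i$. Finally, if
$|b-b_0|\gtrsim\delta$, then $d\asymp\delta^{1/2}$ by \eqref{eq:eigen}, and so
$\eta\asymp\delta$.
\end{proof}

\begin{thm}\label{thm:ep}
The dimer has an asymptotic exceptional point at $b=b_0$: for this value,
$\omega_1^{(0)}=\omega_2^{(0)}$ and $u_1^{(0)}=u_2^{(0)}$, and $C^v$ is not
diagonalizable. For $b<b_0$, the leading-order frequencies are real and
$\omega_1^{(0)}<\omega_2^{(0)}$. For $b>b_0$, they are non-real and
$\omega_1^{(0)}=\overline{\omega_2^{(0)}}$.
\end{thm}

\begin{proof}
By \eqref{eq:eigen}, the eigenvalues are positive and distinct for $b<b_0$,
equal for $b=b_0$, and non-real and conjugate for $b>b_0$. Each eigenspace is
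a line, and $\bv_1=\bv_2$ when $\lambda_1=\lambda_2$.
\end{proof}

\begin{remark}\label{rmk:sharp}
The exponent $3/4$ is sharp, as the square-root sensitivity of a Jordan block
suggests \cite{kato}. Put $\sigma=C_{11}+C_{12}$. By \eqref{eq:orth},
$\sigma=E(W_j,1)=\rho\sqrt{4\pi}\,(W_j)_{00}$. The proof of
Lemma~\ref{lem:ball} then gives
$R_\omega(W_j,W_i)=-\iu k\sigma^2/(4\pi)+O(|\omega|^2)$. For
$|\lambda|\lesssim\delta$, it follows that
\[
\det M=\frac{(\lambda-\lambda_1)(\lambda-\lambda_2)}{a^2+b^2}
-\frac{\iu k\sigma^2}{2\pi}\Big(C_{11}-C_{12}-\frac{a\lambda}{a^2+b^2}\Big)
+O(\delta).
\]
When $b=b_0$ and $\omega=\omega_i$, the last bracket tends to
$(C_{11}-C_{12})|C_{12}|/C_{11}>0$. Thus
$|\lambda-\lambda_i|^2\asymp\delta^{5/2}$, that is,
$|\omega_i-\omega_i^{(0)}|\asymp\delta^{3/4}$. The remainder $O(\delta)$ in
\cite[Theorem 2.3]{source} is therefore correct for every fixed ratio
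$b/a\ne b_0/a$, but not for $b=b_0$.
\end{remark}

\section[Screens of PT-symmetric dimers]{Screens of $\PT$-symmetric dimers}

We now repeat the dimer periodically in a plane. We will put the scattering
problem in the form \eqref{eq:weak}, identify its static fields, and then
compute the scattering matrix.

\subsection{Plane wave scattering}

Write $x=(x',x_3)$, fix $T$ such that
$\overline D\subset B:=(-L/2,L/2)^2\times(-T,T)$, and repeat $D$ along the
lattice $L\Z^2$ in the variable $x'$. The dual lattice is
$\Lambda^*=(2\pi/L)\Z^2$. We choose units in which $v=1$ and take $\omega>0$
small. For a fixed direction of incidence, described by $\alpha_0\in\R^2$ with
$|\alpha_0|<1$, we set
\[
\alpha=\omega\alpha_0,\qquad k_3=\omega\sqrt{1-|\alpha_0|^2},\qquad
\beta_0=-\iu k_3,\qquad
\beta_\xi=\sqrt{|\alpha+\xi|^2-\omega^2}\quad(\xi\in\Lambda^*\setminus\{0\}).
\]
We seek a solution of \eqref{eq:pde}, with $D$ replaced by its periodic
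repetition, such that $e^{-\iu\alpha\cdot x'}u$ is periodic and, for
$\pm x_3\ge T$,
\begin{equation}\label{eq:rayleigh}
u=e^{\iu\alpha\cdot x'}\Big(s_\pm^{\inc}e^{-\iu k_3|x_3|}
+s_\pm^{\out}e^{\iu k_3|x_3|}
+\sum_{\xi\ne0}A_{\pm,\xi}\,e^{\iu\xi\cdot x'-\beta_\xi|x_3|}\Big).
\end{equation}
The incoming amplitudes $s^{\inc}=(s_+^{\inc},s_-^{\inc})^\top$ are given. The
\emph{scattering matrix} is defined by
\[
s^{\out}=Ss^{\inc},\qquad S=\begin{pmatrix}r_+&t_-\\t_+&r_-\end{pmatrix}.
\]

To work in the periodic space $H$, fix a real $\zeta\in C_c^\infty(B)$ equal
to $1$ in $D$, and put
\[
\theta(x)=(1-\zeta(x))\,\alpha\cdot x',\qquad p=e^{-\iu\theta}u .
\]
Then $p$ is periodic, and it coincides with $u$ in $D$. Let
$\hat f_\pm(\xi)=L^{-2}\int f(x',\pm T)e^{-\iu\xi\cdot x'}\,\mathrm{d}x'$
denote the Fourier coefficients on the top and bottom faces of $B$. The trace
theorem gives $\sum(1+|\xi|)|\hat f_\pm(\xi)|^2\lesssim\|f\|^2$. In this
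section,
\begin{align*}
E(p,f)&=\int_{B\setminus D}\nabla p\cdot\nabla f
+L^2\sum_{\pm,\,\xi}|\xi|\,\hat p_\pm(\xi)\hat f_\pm(-\xi),\\
R_\omega(p,f)&=\int_{B\setminus D}\Big(\iu\nabla\theta\cdot(p\nabla f-f\nabla p)
+(|\nabla\theta|^2-\omega^2)pf\Big)
+L^2\sum_{\pm,\,\xi}(\beta_\xi-|\xi|)\,\hat p_\pm(\xi)\hat f_\pm(-\xi),\\
g(f)&=-2\iu k_3L^2e^{-\iu k_3T}\sum_\pm s_\pm^{\inc}\hat f_\pm(0).
\end{align*}

\begin{lemma}\label{lem:box}
The scattering problem for $u$ is equivalent to \eqref{eq:weak} for $p$. The
bounds \eqref{eq:hyp} hold, and
\begin{equation}\label{eq:diag}
R_\omega(f,f)=-\iu k_3L^2\big(\hat f_+(0)^2+\hat f_-(0)^2\big)
+O(\omega^2\|f\|^2).
\end{equation}
\end{lemma}

\begin{proof}
Condition \eqref{eq:rayleigh} says that the outward normal derivative of $u$
on $x_3=\pm T$ is
\[
-e^{\iu\alpha\cdot x'}\Big(\sum_\xi\beta_\xi\,\hat p_\pm(\xi)e^{\iu\xi\cdot x'}
+2\iu k_3e^{-\iu k_3T}s_\pm^{\inc}\Big).
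\]
Apply Green's formula with the test function $e^{-\iu\theta}f$, where
$f\in H$. The lateral boundary terms cancel, and
$\nabla u\cdot\nabla(e^{-\iu\theta}f)
=(\nabla p+\iu p\nabla\theta)\cdot(\nabla f-\iu f\nabla\theta)$.
So \eqref{eq:weak} is the weak form of the problem.

The claims about $E$ are clear. We have $\nabla\theta=O(\omega)$ and
$\beta_\xi-|\xi|=\alpha\cdot\xi/|\xi|+O(\omega^2)$ uniformly in $\xi\ne0$,
whence $\|R_\omega\|\lesssim\omega$. For $p=f$, the term
$p\nabla f-f\nabla p$ vanishes, and the terms $\alpha\cdot\xi/|\xi|$ cancel
between $\xi$ and $-\xi$. Only $\beta_0$ contributes at first order, which is
\eqref{eq:diag}.
\end{proof}

\subsection{The periodic capacitance matrix}

We write $C^0$ for the capacitance matrix associated with the present form
$E$. The function $W_j$ continues to the bounded periodic potential which
equals $\chi_{D_j}$ in $D$ and is harmonic outside the resonators. Its limits
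$W_j(\pm\infty)$ as $x_3\to\pm\infty$ are its means over the faces
$x_3=\pm T$.

\begin{lemma}\label{lem:static}
We have $W_1+W_2=1$ and
\[
C^0=C_{11}^0\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad C_{11}^0>0 .
\]
Moreover, $(W_1-W_2)(\pm\infty)=\mp c/L^2$ for a real constant $c$.
\end{lemma}

\begin{proof}
Since $E(1,\cdot)=0$, the uniqueness of $\ext$ gives $W_1+W_2=1$, and the rows
and columns of $C^0$ sum to zero. Also,
$C_{11}^0\ge\int_B|\nabla W_1|^2>0$, because $W_1$ is not constant. Finally,
$E$ is invariant under $\Par$, so $W_2=W_1\circ\Par$ and $W_1-W_2$ is odd.
\end{proof}

In particular, the non-zero eigenvalue of $VC^0$ is $\lambda_2^0=2aC_{11}^0$.

\begin{remark}
These are the constants which appear in \cite{source}. There, they are defined
as $-\int_{\p D_1}\psi$ and $\int_{\p D}x_3\psi$, where $\psi$ is the
mean-zero density whose periodic single layer potential equals
$\chi_{\p D_1}$ on $\p D$, up to a constant. This potential is bounded, so it
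is $W_1$ up to a constant, and $\psi=\p_\nu W_1|_+$. Green's formula, applied
to the pairs $(W_1,W_1)$ and $(W_1,x_3)$, gives $-\int_{\p D_1}\psi=C_{11}^0$
and $\int_{\p D}x_3\psi=L^2\big(W_1(-\infty)-W_1(+\infty)\big)=c$.
\end{remark}

\subsection{Unidirectional reflection}

Put $\tau=b/a$ and $\gamma=c/L^2$. We assume that, as $\delta\to0$,
\begin{equation}\label{eq:nondeg}
\tau\lesssim1,\qquad|\tau^2-\gamma^2|\gtrsim1 .
\end{equation}
For a fixed ratio $b/a$, this is precisely the condition $|bL^2|\ne|ac|$ of
\cite{source}.

\begin{thm}\label{thm:screen}
Assume \eqref{eq:nondeg}, and let $\omega>0$ be a subwavelength frequency
such that $\lambda=\lambda_2^0+\lambda^*$ with $\lambda^*=O(\omega^3)$. For
small $\delta$, the scattering problem has a unique solution and, uniformly in
$\lambda^*$,
\begin{equation}\label{eq:S}
S=\frac1Q\begin{pmatrix}
\lambda^*-2k_3bc&\iu k_3\big(\frac{b^2L^2}{a}+\frac{ac^2}{L^2}\big)\\[0.4em]
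\iu k_3\big(\frac{b^2L^2}{a}+\frac{ac^2}{L^2}\big)&\lambda^*+2k_3bc
\end{pmatrix}+O(\omega),
\end{equation}
where
\[
Q=\iu k_3\Big(\frac{b^2L^2}{a}-\frac{ac^2}{L^2}\Big)-\lambda^* .
\]
In particular, $r_+$ and $r_-$ differ at leading order when $bc\ne0$, and at
$\lambda^*=\pm2k_3bc$ we have
\[
r_\pm=O(\omega),\qquad
|r_\mp|=\frac{4|\tau\gamma|}{\tau^2+\gamma^2}+O(\omega).
\]
\end{thm}

\begin{proof}
The assumptions give $\omega^2\asymp a\asymp\delta$. By \eqref{eq:M},
$M=M_0+O(\omega)$, where $M_0=C^0-\lambda_2^0V^{-1}$ is symmetric. Let
$\bv=(1+\iu\tau,\,-1+\iu\tau)^\top$. Since $V^{-1}\bv=a^{-1}(1,-1)^\top$, we
have
\[
M_0\bv=0,\qquad \bv^\top V^{-1}\bv=\frac2a,\qquad
|(M_0)_{11}|=C_{11}^0\Big|\frac{1-\iu\tau}{1+\iu\tau}\Big|=C_{11}^0 .
\]
By Lemma~\ref{lem:static}, $W_{\bv}=\iu\tau+W_1-W_2$, and its means over the
top and bottom faces form the vector
$h=(\iu\tau-\gamma,\,\iu\tau+\gamma)^\top$. So \eqref{eq:M} and
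\eqref{eq:diag} give
\[
\bv^\top M\bv=m+O(\omega^2),\qquad
m:=-\frac{2\lambda^*}{a}-\iu k_3L^2h^\top h=\frac{2Q}{a} .
\]
Here, $|\Im m|=2k_3L^2|\tau^2-\gamma^2|$, so $|m|\asymp\omega$. If $U$ is the
matrix with columns $\bv$ and $(1,0)^\top$, then
\[
U^\top MU=\begin{pmatrix}m+O(\omega^2)&O(\omega)\\
O(\omega)&(M_0)_{11}+O(\omega)\end{pmatrix}.
\]
By Cramer's rule, this matrix has the inverse
$\operatorname{diag}(1/m,0)+O(1)$. Hence $M$ is invertible, the scattering
problem is uniquely solvable, and
\[
M^{-1}=\frac{\bv\bv^\top}{m}+O(1).
\]

Let $|s^{\inc}|=1$, so that $\|g\|\lesssim\omega$. From \eqref{eq:y} and then
\eqref{eq:approx}, we obtain
\[
q=\frac{g(W_{\bv})}{m}\,\bv+O(\omega),\qquad
p=\frac{g(W_{\bv})}{m}\,W_{\bv}+O(\omega),
\]
where $g(W_{\bv})=-2\iu k_3L^2e^{-\iu k_3T}h^\top s^{\inc}$. By
\eqref{eq:rayleigh}, the means of $p$ over the two faces form the vector
$e^{-\iu k_3T}s^{\inc}+e^{\iu k_3T}s^{\out}$. As
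$e^{\iu k_3T}=1+O(\omega)$, comparing the two expressions yields
\[
S=-I-\frac{\iu ak_3L^2}{Q}\,hh^\top+O(\omega).
\]
This is \eqref{eq:S}, because $Q=\iu ak_3L^2(\tau^2-\gamma^2)-\lambda^*$ and
\[
hh^\top=\begin{pmatrix}
\gamma^2-\tau^2-2\iu\tau\gamma&-\tau^2-\gamma^2\\
-\tau^2-\gamma^2&\gamma^2-\tau^2+2\iu\tau\gamma\end{pmatrix}.
\]
Finally, at $\lambda^*=\pm2k_3bc$ we have
$Q=\iu ak_3L^2(\tau\pm\iu\gamma)^2$, which gives the value of $|r_\mp|$.
\end{proof}

\begin{remark}
At $\lambda^*=0$, Theorem~\ref{thm:screen} gives
$|t_\pm|=(\tau^2+\gamma^2)/|\tau^2-\gamma^2|+O(\omega)$. If $c\ne0$, the
transmission can therefore be made arbitrarily large by fixing $b/a$ close to
$|c|/L^2$ and then taking $\delta$ small. This is the extraordinary
transmission which was observed numerically in \cite{source}.
\end{remark}

\section{Concluding remarks}

We have obtained the asymptotic exceptional point of a $\PT$-symmetric dimer
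and the scattering matrix of a screen of dimers from the same elementary
reduction. The two problems differ only in the explicit multipliers which
express the radiation condition. For the dimer, the reduction counts the
subwavelength resonances and gives the sharp error at the exceptional point.
For the screen, it shows that unidirectional reflection is governed by one
static field, through its energy and its limits on the two sides. The only
geometric symmetry that we have used is $D_2=\Par D_1$.

\end{document}
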